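\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dpar}{d_{\mathrm{par}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Gradient regularity by the maximum principle]
{A maximum principle proof of gradient regularity for doubly non-linear
fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

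\begin{abstract}
We give a short proof of the gradient estimates of B\"ogelein, Duzaar,
Gianazza, Liao and Scheven for non-negative, continuous weak solutions to
$\partial_tu^q-\Div(|Du|^{p-2}Du)=0$ in the whole range
$0<p-1<q<\frac{N(p-1)}{(N-p)_+}$. A two-point maximum principle yields a local
Lipschitz estimate for the negative power $u^{-(q+1-p)/p}$. Together with two
explicit barriers, it gives the Harnack inequality and the gradient bound at
the same time. H\"older continuity of the gradient then follows from one
comparison with the parabolic $p$-Laplace equation with constant coefficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gradient regularity in the fast diffusion regime}
Let $E\subset\R^N$ be open and bounded, and let $E_T:=E\times(0,T]$. We study
non-negative weak solutions to
\begin{equation}\label{eq:pde}
  \partial_tu^q-\Delta_pu=0\quad\mbox{in $E_T$},
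  \qquad \Delta_pu:=\Div\big(|Du|^{p-2}Du\big),
\end{equation}
for exponents in the super-critical fast diffusion regime
\begin{equation}\label{eq:range}
  0<p-1<q<\frac{N(p-1)}{(N-p)_+}.
\end{equation}
Gradient estimates in this regime go back to DiBenedetto \& Friedman \cite{DF}
for $q=1$ and to DiBenedetto \& Kwong \& Vespri \cite{DKV} for $p=2$. Savar\'e
\& Vespri \cite{SV} obtained a gradient bound for $p<N$, with another notion of
solution. The full range \eqref{eq:range} was settled by B\"ogelein \& Duzaar
\& Gianazza \& Liao \& Scheven \cite{BDGLS}, who also showed that neither
endpoint can be included.

The proof in \cite{BDGLS} has two long parts. The first is a time-insensitive
Harnack inequality. It is built from a De Giorgi iteration for boundedness, an
expansion of positivity, an integral Harnack inequality, and a comparison
principle proved by doubling the time variable. The second is a Schauder theory
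for $p$-Laplace equations with H\"older coefficients, which requires second
order energy estimates, a Moser iteration and an approximation scheme. The
second part was reworked and extended to systems in \cite{Schauder}, and more
general vector fields are treated in \cite{Strunk}. All these proofs pass
through a Harnack inequality and a Schauder theory. Our purpose is to give a
direct proof that takes neither as an input.

\subsection{The main theorem}
We write $K_\rho(x_o)$ for the cube of center $x_o$ and side length $2\rho$.
The following is \cite[Theorem~1.1]{BDGLS}.

\begin{theorem}\label{thm:main}
Let \eqref{eq:range} hold. One can find $\bg,\widetilde\bg>1$ and
$\alpha_o\in(0,1)$, determined by $N$, $p$ and $q$, with the following
property. Let $u$ be a non-negative, continuous weak solution to
\eqref{eq:pde}, let $u_o:=u(x_o,t_o)>0$, and suppose that
\[
  K_{\widetilde\bg\rho}(x_o)\times
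  \big(t_o-u_o^{q+1-p}(\widetilde\bg\rho)^p,\,
       t_o+u_o^{q+1-p}(\widetilde\bg\rho)^p\big)\subset E_T .
\]
Then, in
$Q_o:=K_\rho(x_o)\times(t_o-u_o^{q+1-p}\rho^p,t_o+u_o^{q+1-p}\rho^p)$,
\begin{equation}\label{eq:main1}
  \sup_{Q_o}|Du|\le\frac{\bg u_o}{\rho},
\end{equation}
and any two points $z_1=(x_1,t_1)$, $z_2=(x_2,t_2)$ of $Q_o$ satisfy
\begin{align}
  |u(z_1)-u(z_2)|&\le\bg u_o
  \Bigg[\frac{|x_1-x_2|}{\rho}
   +\sqrt{\frac{|t_1-t_2|}{u_o^{q+1-p}\rho^p}}\,\Bigg],\label{eq:main2}\\
  |Du(z_1)-Du(z_2)|&\le\frac{\bg u_o}{\rho}
  \Bigg[\frac{|x_1-x_2|}{\rho}
   +\sqrt{\frac{|t_1-t_2|}{u_o^{q+1-p}\rho^p}}\,\Bigg]^{\alpha_o}.
   \label{eq:main3}
\end{align}
\end{theorem}

Below, a \emph{solution} is always a non-negative, continuous weak solution to
\eqref{eq:pde}, and \eqref{eq:range} is always in force.

\subsection{A Lipschitz estimate for a negative power}
Our proof is organized around the function
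\begin{equation}\label{eq:def-w}
  w:=u^{-\frac1\sigma}\in(0,\infty],\qquad\mbox{where}\quad
  m:=q+1-p,\quad\sigma:=\frac pm .
\end{equation}
Where $u$ is positive, it formally solves
\begin{equation}\label{eq:w}
  c_o\,\partial_tw=w^2\Delta_pw-\kappa w|Dw|^p,
\end{equation}
with $c_o:=q\sigma^{2-p}$ and $\kappa:=\sigma q-1=(\sigma+1)(p-1)$. The upper
bound for $q$ in \eqref{eq:range} is equivalent to $\sigma q>N$, that is, to
\begin{equation}\label{eq:kappa}
  \kappa>N-1 .
\end{equation}
The role of \eqref{eq:kappa} can be seen from a formal computation. Suppose
that $w(x,t)-w(y,t)-L(t)|x-y|$ attains the maximum value $0$ at a point with
$x\neq y$, and subtract the equations at $x$ and $y$. Each of the $N-1$
directions orthogonal to $x-y$ contributes at most $L^{p+1}|x-y|$, while the
first order term contributes $-\kappa L^{p+1}|x-y|$. Hence
$c_oL'\le(N-1-\kappa)L^{p+1}$, which suggests the bound $|Dw|\le\bg t^{-1/p}$.
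The rigorous local version reads as follows.

\begin{theorem}\label{thm:lip}
There is $\bg=\bg(N,p,q)$ such that, if $u$ is a solution in a neighborhood of
$\overline B_2\times[t_o-S,t_o]$ and $w\le M<\infty$ on this set, then
\[
  |w(x,t_o)-w(y,t_o)|\le\bg\big(M+S^{-\frac1p}\big)|x-y|
  \qquad\mbox{for all $x,y\in\overline B_1$.}
\]
\end{theorem}

The choice of the power is not new. For $q=1$ and the Cauchy problem, the
global bound $|Dw|\le\bg t^{-1/p}$ is due to Iagar \& Lauren\c cot
\cite[Theorem~1.3]{IL}, who used Bernstein's technique; see \cite{BIL} for
related estimates when $p=2$. Local estimates of Bernstein or Hamilton type
for powers of the solution appear in \cite{SY} for $p=2$ and in
\cite{Trudinger} for $q=p-1$. We use instead the method of Ishii \& Lions
\cite{IsL}, in the coupling form found for instance in \cite{PP}, because it
applies to continuous weak solutions without any regularization. That method
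was applied to $p$-Laplace equations in \cite{IJS} and to positive solutions
of Trudinger's equation in \cite{LPS}. A multi-point maximum principle for the
global Harnack inequality is developed in \cite{AHS}.

\subsection{Harnack's inequality and the gradient bound}
Theorem~\ref{thm:lip} assumes a lower bound for $u$, which is not available at
the start. However, its right-hand side is \emph{linear} in $M$. If $w\le2$ at
some point of a small ball $B_r$, then $w$ is at most of order $1+rM$ in all of
$B_r$. A barrier carries this bound to $B_2$ at the cost of a factor
$r^{-\beta}$, and \eqref{eq:kappa} allows us to take $\beta<1$. The resulting
term $r^{1-\beta}M$ can be absorbed. This observation replaces the whole first
part of the earlier proof and gives the next result, in which
$\Q_r:=B_r\times(-r^2,r^2)$ and $\dpar(z_1,z_2):=|x_1-x_2|+\sqrt{|t_1-t_2|}$.

\begin{proposition}\label{prop:harnack}
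There are $c\in(0,1)$ and $\bg>1$, depending only on $N$, $p$ and $q$, such
that every solution $u$ in a neighborhood of $\overline B_5\times[-1,1]$ with
$u(0,0)=1$ satisfies
\[
  \bg^{-1}\le u\le\bg\quad\mbox{in $\Q_c$},\qquad
  |u(z_1)-u(z_2)|\le\bg\,\dpar(z_1,z_2)\quad\mbox{for $z_1,z_2\in\Q_c$.}
\]
\end{proposition}

After scaling, this contains a time-insensitive Harnack inequality as well as
\eqref{eq:main1} and \eqref{eq:main2}. Since the gradient is then already
bounded, \eqref{eq:main3} needs only one freezing of the coefficient.

\begin{remark}
The only regularity theorem we quote is the classical one for
$\partial_th=\Delta_ph$, on which \cite{BDGLS} also relies. No result of
\cite{BDGLS,Schauder} is used. On the other hand, our argument uses the form of
\eqref{eq:pde} and the continuity assumed in Theorem~\ref{thm:main}. It does
not recover the further results of \cite{BDGLS} on equations with measurable or
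H\"older continuous coefficients, or on semicontinuous representatives.
\end{remark}

\section{Technical preliminaries}

\subsection{Notation and notion of solution}
We refer to $\{N,p,q\}$ as the data. Unless stated otherwise, $\bg$ denotes a
positive constant that depends only on the data and may change from line to
line, and $O(s)$ is a quantity of modulus at most $\bg s$. Balls are denoted by
$B_r(y)$, the center being omitted if $y=0$. We set $p':=\frac p{p-1}$.

A weak solution is a function
$u\in C([0,T];L^{q+1}(E))\cap L^p(0,T;W^{1,p}(E))$ that satisfies
\eqref{eq:pde} in the sense of distributions. If it is continuous and
$U\Subset E$, then
\begin{equation}\label{eq:weak}
  \int_U\big[u^q(\cdot,t)-u^q(\cdot,s)\big]\zeta\dx
  =-\int_s^t\!\!\int_U|Du|^{p-2}Du\cdot D\zeta\dx\,\dd\tau
\end{equation}
for all $0<s<t<T$ and $\zeta\in W^{1,p}_0(U)$. The class of solutions is
invariant under translations and under the scalings
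\begin{equation}\label{eq:scaling}
  u\mapsto\lambda^{-1}u(rx,\lambda^mr^pt),\qquad\lambda,r>0.
\end{equation}

\subsection{Quoted results}
The first result is the theorem on sums \cite[Theorem~3.2]{CIL}. As there,
$\overline J^{2,+}$ and $\overline J^{2,-}$ are the closures of the second
order super- and sub-jets.

\begin{theorem}\label{thm:sums}
Let $f$ and $g$ be continuous near $z_1\in\R^n$ and $z_2\in\R^n$ respectively,
let $\Phi\in C^2$, and let $f(z)-g(z')-\Phi(z,z')$ have a local maximum at
$(z_1,z_2)$. For every $\eps>0$ there are symmetric matrices $X,Y$ with
\[
  (D_z\Phi,X)\in\overline J^{2,+}f(z_1),\quad
  (-D_{z'}\Phi,Y)\in\overline J^{2,-}g(z_2),\quad
  \begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Phi+\eps I,
\]
where the derivatives of $\Phi$ are evaluated at $(z_1,z_2)$.
\end{theorem}

The second is the gradient regularity of bounded $p$-caloric functions; see
\cite{DF,Choe} and \cite[Chapters~VIII, IX]{DB}.

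\begin{theorem}\label{thm:caloric}
Let $p>1$ and $M\ge1$. There are $\alpha\in(0,1)$ and $C>0$, depending only on
$N$, $p$ and $M$, with the following property. If $h$ is a weak solution to
$\partial_th=a_o\Delta_ph$ in $\Q_1$, where $a_o\in[M^{-1},M]$ is a constant,
and if $|h|\le M$, then
$|Dh(z_1)-Dh(z_2)|\le C\dpar(z_1,z_2)^\alpha$ for all $z_1,z_2\in\Q_{1/2}$.
\end{theorem}

Up to a dilation of time and a covering, this is also \cite[Theorem~1.1]{IJS},
since bounded weak solutions are continuous \cite[Chapters~III, IV]{DB} and
hence are viscosity solutions \cite{JLM}. In Section~\ref{sec:main} we use two
more textbook facts. One is the solvability of the Cauchy-Dirichlet problem for
this equation \cite[Chapter~III, Proposition~4.1]{Sh}. The other is Campanato's
characterization of H\"older continuity by mean oscillations, for the metric
$\dpar$ \cite{DaP}.

\section{Comparison with smooth functions}

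\subsection{A comparison lemma}
We only need to compare $u$ with smooth functions. For this, the convexity
argument of Alt \& Luckhaus \cite{AL} is sufficient. For distinct $a,b\ge0$,
let
\[
  J(a,b):=\frac{a^q-b^q}{a-b}.
\]

\begin{lemma}\label{lem:comp}
Let $u$ be a solution in a neighborhood of the closure of a bounded cylinder
$Q=U\times(t_1,t_2)$. Let $0\le\varphi\in C^1(\overline Q)$, and assume that
$|D\varphi|^{p-2}D\varphi$ has spatial derivatives that are continuous on
$\overline Q$.
\begin{itemize}
\item[(i)] If $\varphi\le u$ on the parabolic boundary and
$J(u,\varphi)\partial_t\varphi\le\Delta_p\varphi$ in $Q\cap\{u<\varphi\}$, then
$\varphi\le u$ in $\overline Q$.
\item[(ii)] If $\varphi\ge u$ on the parabolic boundary and
$J(u,\varphi)\partial_t\varphi\ge\Delta_p\varphi$ in $Q\cap\{u>\varphi\}$, then
$\varphi\ge u$ in $\overline Q$.
\end{itemize}
\end{lemma}

\begin{proof}
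Let $\Theta(s):=\max\{s,0\}$ in case (i) and $\Theta(s):=\min\{s,0\}$ in case
(ii). Put $\zeta:=\Theta(\varphi-u)$ and
\[
  G(a,b):=\int_a^b\Theta(b-s)\,qs^{q-1}\,\dd s\qquad\mbox{for $a,b\ge0$.}
\]
Then $G\ge0$, with equality if and only if $\Theta(b-a)=0$. Moreover,
$\partial_bG=\Theta(b^q-a^q)$, and the monotonicity of $\Theta$ gives
\[
  G(a,b)-G(\tilde a,b)\le\Theta(b-a)\,(\tilde a^q-a^q).
\]
Apply this with $a=u(t)$, $\tilde a=u(t-h)$ and $b=\varphi(t)$, where the
variable $x$ is suppressed. For a.e.~$t$ we have $\zeta(t)\in W_0^{1,p}(U)$, so
\eqref{eq:weak} shows that $\mathcal G(t):=\int_UG(u(t),\varphi(t))\dx$
satisfies
\begin{align*}
  \mathcal G(t)-\mathcal G(t-h)
  &\le\int_{t-h}^t\int_U|Du(s)|^{p-2}Du(s)\cdot D\zeta(t)\dx\,\dd s\\
  &\quad+\int_{t-h}^t\int_U
   \Theta\big(\varphi^q(s)-u^q(t-h)\big)\partial_t\varphi(s)\dx\,\dd s .
\end{align*}
We divide by $h$, integrate over $t\in(t_1+h,\tau)$ and let $h\downarrow0$.
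Since $\mathcal G$ is continuous and $\mathcal G(t_1)=0$, we get
\[
  \mathcal G(\tau)\le\int_{t_1}^\tau\!\!\int_U
  \big[|Du|^{p-2}Du\cdot D\zeta
   +\Theta(\varphi^q-u^q)\partial_t\varphi\big]\dx\dt .
\]
By monotonicity,
$|Du|^{p-2}Du\cdot D\zeta\le|D\varphi|^{p-2}D\varphi\cdot D\zeta$. An
integration by parts now yields
\[
  \mathcal G(\tau)\le\iint_{\{\zeta\neq0,\ t<\tau\}}
  \zeta\,\big[J(u,\varphi)\partial_t\varphi-\Delta_p\varphi\big]\dx\dt\le0 .
\]
Hence $\mathcal G\equiv0$, and therefore $\zeta\equiv0$.
\end{proof}

\begin{lemma}\label{lem:visc}
Let $u$ be a solution near a point $z_o$ with $u(z_o)>0$, and let $\psi\in C^2$
satisfy $\psi(z_o)=w(z_o)$ and $D\psi(z_o)\neq0$. If $w-\psi$ has a local
maximum at $z_o$, then
\[
  c_o\,\partial_t\psi\le\psi^2\Delta_p\psi-\kappa\psi|D\psi|^p
  \qquad\mbox{at $z_o$.}
\]
At a local minimum the reverse inequality holds.
\end{lemma}

\begin{proof}
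Adding $|z-z_o|^4$ to $\psi$, we may assume that the maximum is strict. The
function $\varphi:=\psi^{-\sigma}$ touches $u$ strictly from below at $z_o$,
and
\[
  q\varphi^{q-1}\partial_t\varphi-\Delta_p\varphi
  =-\sigma^{p-1}\psi^{-\kappa-2}
  \big[c_o\,\partial_t\psi-\psi^2\Delta_p\psi+\kappa\psi|D\psi|^p\big].
\]
If the claim fails, this expression is negative at $z_o$. In a small cylinder
centered at $z_o$ and for small $\eps>0$, the quotient $J(u,\varphi+\eps)$ is as
close as we wish to $q\varphi^{q-1}(z_o)$. So Lemma~\ref{lem:comp}\,(i) applies
to $\varphi+\eps$ and gives $\varphi(z_o)+\eps\le u(z_o)$, which is false.
Minima are treated in the same way, using part (ii).
\end{proof}

\subsection{Two barriers}
Explicit barriers are a traditional tool for singular equations; see \cite{DK}
and \cite[Chapter~VII]{DB}. Our first barrier limits how fast $u$ can grow.

\begin{lemma}\label{lem:upper}
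There is $\bg_1\ge1$, depending only on the data, such that every solution in a
neighborhood of $\overline B_r\times[t_1,t_2]$ satisfies
\[
  u^m(0,t_2)\le\max_{\overline B_r}u^m(\cdot,t_1)+\bg_1\frac{t_2-t_1}{r^p}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scaling} we may take $r=1$ and $t_1=0$. For
$M>\max_{\overline B_1}u(\cdot,0)$, set
\[
  \psi:=f(t)P(x)^{-\sigma},\qquad f(t):=(M^m+\bg_1t)^{\frac1m},\qquad
  P(x):=1-|x|^{p'}.
\]
Then $|D\psi|^{p-2}D\psi=(\sigma p'f)^{p-1}P^{-\kappa}x$, so that
\[
  \Delta_p\psi\le\bg f^{p-1}P^{-\kappa-1},\qquad
  \psi^{q-1}\partial_t\psi=\tfrac{\bg_1}{m}f^{p-1}P^{-\kappa-1}.
\]
Fix $\bg_1$ so large that $\Delta_p\psi\le\frac q2\psi^{q-1}\partial_t\psi$.
Since $q>p-1$, the same inequality holds for $\lambda\psi$ whenever
$\lambda\ge1$.

Let $\lambda_o$ be the supremum of $u/\psi$ over $B_1\times[0,t_2]$, and suppose
that $\lambda_o>1$. Choose $\lambda$ with
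$\max\{1,\frac12\lambda_o\}<\lambda<\lambda_o$ and put $\varphi:=\lambda\psi$.
Since $u\le2\varphi$, we have $J(u,\varphi)\ge\frac q2\varphi^{q-1}$ on
$\{u>\varphi\}$. As $\varphi$ blows up on $\partial B_1$,
Lemma~\ref{lem:comp}\,(ii) applies on balls slightly smaller than $B_1$. It
gives $u\le\lambda\psi$, contrary to $\lambda<\lambda_o$. Thus
$u(0,t_2)\le f(t_2)$, and we let $M$ decrease to the maximum.
\end{proof}

The second barrier spreads positivity. Condition \eqref{eq:kappa} can be
written as $\sigma(p-1)>N-p$. We can therefore fix $\beta$, depending only on
the data, with
\begin{equation}\label{eq:beta}
  0<\beta<1\qquad\mbox{and}\qquad\beta\sigma(p-1)>N-p .
\end{equation}

\begin{lemma}\label{lem:lower}
Let $u$ be a solution in a neighborhood of
$\overline B_4(y)\times[t_o-S,t_o]$, and let $0<r<1$. If $w\le b$ on
$\overline B_r(y)\times[t_o-S,t_o]$, then
\[
  w(\cdot,t_o)\le\bg\big(r^{-\beta}b+S^{-\frac1p}\big)
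  \qquad\mbox{in $\overline B_3(y)$.}
\]
\end{lemma}

\begin{proof}
Assume $y=0$ and $t_o=S$. Let $k:=\beta\sigma$ and $\mu:=1+\frac1m$. In
$\{r<|x|<4\}\times(0,S)$ consider
\[
  \varphi:=A\Big(\frac tS\Big)^{\mu}\big(|x|^{-k}-4^{-k}\big),\qquad
  A:=\min\big\{r^kb^{-\sigma},(\eps S)^{\frac1m}\big\}.
\]
On the parabolic boundary, $\varphi\le u$. By \eqref{eq:beta}, the constant
$c_1:=k^{p-1}(k(p-1)+p-N)$ is positive, and
\[
  \Delta_p\varphi=c_1A^{p-1}(t/S)^{\mu(p-1)}|x|^{-k(p-1)-p}.
\]
Where $0\le u<\varphi$ we have $J(u,\varphi)\le\max\{1,q\}\varphi^{q-1}$.
Since $\partial_t\varphi=\mu\varphi/t$, at such points
\[
  \frac{J(u,\varphi)\partial_t\varphi}{\Delta_p\varphi}
  \le\bg\frac{A^m}{S}\Big(\frac tS\Big)^{m}|x|^{p(1-\beta)}\le\bg\eps\le1,
\]
once $\eps$ is fixed in terms of the data. Lemma~\ref{lem:comp}\,(i) gives
$u(x,S)\ge A(3^{-k}-4^{-k})$ for $r\le|x|\le3$, and hence
$w(x,S)\le\bg A^{-1/\sigma}$. This is the assertion for $|x|\ge r$. For $|x|<r$
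it holds by assumption.
\end{proof}

\section{Proof of Theorem~\ref{thm:lip}}

\subsection{The inequality at a two-point maximum}
For $\xi\neq0$ define the symmetric matrix
\[
  \mathbf S(\xi):=|\xi|^{\frac{p-2}2}
  \Big(I+\big(\sqrt{p-1}-1\big)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
Where $D\psi\ne0$, we have
$\Delta_p\psi=\sum_iD^2\psi\,\mathbf S(D\psi)e_i\cdot\mathbf S(D\psi)e_i$ for
any orthonormal basis $(e_i)$. Given $\phi(x,y,t)$, we write
$D^2\phi[\nu,\nu']$ for its second derivative in the variables $(x,y)$ along
the vector $(\nu,\nu')\in\R^{2N}$.

\begin{lemma}\label{lem:two}
Let $\phi$ be smooth, and let $w(x,t)-w(y,t)-\phi(x,y,t)$ have an interior local
maximum at a point where $a:=w(x,t)$ and $b:=w(y,t)$ are finite. Assume that
$\xi:=D_x\phi$ and $\xi':=-D_y\phi$ do not vanish there. Then, for every
orthonormal basis $(e_i)$ and every choice of the $N$ signs,
\begin{equation}\label{eq:two}
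  c_o\,\partial_t\phi+\kappa\big(a|\xi|^p-b|\xi'|^p\big)
  \le\sum_{i=1}^ND^2\phi\big[a\mathbf S(\xi)e_i,\pm b\mathbf S(\xi')e_i\big].
\end{equation}
\end{lemma}

\begin{proof}
Adding a quartic term to $\phi$, we may assume that the maximum is strict. Then
\[
  w(x,t)-w(y,s)-\phi(x,y,t)-j(t-s)^2
\]
has local maxima at points $(x_j,t_j,y_j,s_j)$ that tend to $(x,t,y,t)$ as
$j\to\infty$. We apply Theorem~\ref{thm:sums} there, with $n=N+1$ and
$\eps=1/j$. The spatial blocks $X_j$, $Y_j$ of the two matrices satisfy
\[
  X_j\nu\cdot\nu-Y_j\nu'\cdot\nu'
  \le D^2\phi[\nu,\nu']+\tfrac1j\big(|\nu|^2+|\nu'|^2\big).
\]
The time components of the two jets are $\partial_t\phi+2j(t_j-s_j)$ and
$2j(t_j-s_j)$. Their spatial gradients tend to $\xi$ and $\xi'$, so they are
non-zero for large $j$. By continuity, Lemma~\ref{lem:visc} extends to such
limiting jets. Subtract the two inequalities it provides, use the last display
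for each $i$, and let $j\to\infty$.
\end{proof}

\subsection{Step 1: Localization}
We replace $M$ by $M+S^{-1/p}$ and pass to $M^{-1}w(x,t_o+M^{-p}t)$, which is
allowed by \eqref{eq:scaling}. Thus we may assume that
\[
  0<w_*\le w\le1\qquad\mbox{in $\overline B_2\times[-1,0]$},
\]
and we must bound the Lipschitz constant of $w(\cdot,0)$ in $\overline B_1$ in
terms of the data. The number $w_*$ exists by compactness and will not enter
the final bound.

By \eqref{eq:kappa} we can fix $\alpha_*\in[\frac12,1)$ with
$\kappa>(N-1)/\alpha_*^2$. Let $\alpha\in[\alpha_*,1)$. Fix
$\eta_1\in C_0^\infty(B_{3/2};[0,1])$ equal to $1$ on $\overline B_1$, take any
$\eta_2\in C_0^\infty((-1,0);[0,1])$ with $\eta_2'\le4$, and put
$\eta(y,t):=\eta_1(y)\eta_2(t)$. For $\eps>0$ define
\[
  \Lambda:=\sup\Big\{\eta(y,t)\,\frac{w(x,t)-w(y,t)-\eps}{|x-y|^\alpha}:\
  x,y\in\overline B_2,\ x\neq y,\ t\in[-1,0]\Big\}.
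\]
We claim that there is $\Lambda_o\ge2$, depending only on the data, such that
$\Lambda\le\Lambda_o$ for all sufficiently small $\eps$. This implies the
theorem. Indeed, we let $\eps\downarrow0$ and then $\alpha\uparrow1$. Any
prescribed $t\in(-\frac12,0)$ satisfies $\eta_2(t)=1$ for a suitable $\eta_2$,
and $t=0$ is reached by continuity.

Suppose that $\Lambda>\Lambda_o$, and write $\vartheta:=1/\Lambda$. The
numerator in the definition of $\Lambda$ is negative near the diagonal. Hence
the supremum is attained at a point $(x,y,t)$ with $x\neq y$ and $\eta(y,t)>0$.
At this point $w(x,t)-w(y,t)-\phi$ has a local maximum, equal to $\eps$, where
\[
  \phi(x,y,t):=L(y,t)|x-y|^\alpha,\qquad L:=\Lambda/\eta .
\]
With $a$ and $b$ as in Lemma~\ref{lem:two}, we abbreviate
\[
  d:=|x-y|,\quad e:=\frac{x-y}d,\quad\delta:=a-b,\quad
  \omega:=Ld^\alpha=\delta-\eps,\quad g:=\alpha Ld^{\alpha-1}.
\]
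Since $0<\omega<\delta<1$ and $L>2$, we have $d<\frac12$. Thus $x\in B_2$ and
the maximum is interior. Moreover, $g\ge\frac12L\ge1$ and $d=\alpha\omega/g$.

\subsection{Step 2: The derivatives of \texorpdfstring{$\phi$}{phi}}
From $L=\Lambda/\eta$ we obtain
\[
  |DL|\le\bg\vartheta L^2,\qquad|D^2L|\le\bg\vartheta^2L^3,\qquad
  \partial_tL\ge-4\vartheta L^2 .
\]
Consequently,
\[
  \xi=ge,\qquad\xi'=ge-d^\alpha DL=g\big(e+O(\vartheta\delta)\big),\qquad
  \partial_t\phi\ge-\bg\vartheta\delta g\ge-\bg\vartheta\delta g^p .
\]
If $\Lambda_o$ is large, then $\xi'\neq0$ and Lemma~\ref{lem:two} applies. As
$b\le1$, the left-hand side of \eqref{eq:two} is at least
$(\kappa-\bg\vartheta)\delta g^p$.

For $\nu,\nu'\in\R^N$ let $h:=\nu-\nu'$, and let $h^\perp$ be the component of
$h$ orthogonal to $e$. Then
\begin{align*}
  D^2\phi[\nu,\nu']
  &=\frac gd\big(|h^\perp|^2-(1-\alpha)(h\cdot e)^2\big)
   +\frac{2g}L(DL\cdot\nu')(h\cdot e)+d^\alpha D^2L\,\nu'\cdot\nu'\\
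  &\le g^2\bigg[\frac{|h^\perp|^2-(1-\alpha)(h\cdot e)^2}{\alpha\omega}
   +\bg\vartheta|\nu'||h|+\bg\vartheta^2\delta|\nu'|^2\bigg].
\end{align*}
Choose the basis so that $e_1=e$, and let $g^p\,\mathbf I_i^\pm$ denote the
$i$-th summand in \eqref{eq:two}. The matrix $\mathbf S$ is smooth away from
the origin and homogeneous of degree $\frac{p-2}2$. Therefore
$\mathbf I_i^\pm=g^{-2}D^2\phi[\nu,\nu']$ with
\[
  \nu=a\,\mathbf S(e)e_i,\qquad
  \nu'=\pm b\big(\mathbf S(e)e_i+O(\vartheta\delta)\big).
\]
Here $\mathbf S(e)e_1=\sqrt{p-1}\,e$ and $\mathbf S(e)e_i=e_i$ for $i\ge2$.
With the plus sign, $h=\delta(\mathbf S(e)e_i+O(\vartheta))$, which gives
\begin{equation}\label{eq:plus}
  \mathbf I_1^+\le\frac{\bg\vartheta\delta^2}{\alpha\omega}
     +\bg\vartheta\delta,\qquad
  \mathbf I_i^+\le\frac{(1+\bg\vartheta)\delta^2}{\alpha\omega}
     +\bg\vartheta\delta\quad\mbox{for $i\ge2$.}
\end{equation}
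With the minus sign and $i=1$, we have
$h=(a+b)\sqrt{p-1}\,e+O(\vartheta\delta)$. Since $\delta\le a$, this implies
$h\cdot e\ge\sqrt{p-1}\,b$ for large $\Lambda_o$, and so
\begin{equation}\label{eq:minus}
  \mathbf I_1^-\le
  \frac{\bg\vartheta\delta^2-(1-\alpha)(p-1)w_*^2}{\alpha\omega}+\bg\vartheta .
\end{equation}

\subsection{Step 3: Two choices of signs}
We first use \eqref{eq:two} with the minus sign for $i=1$ and the plus sign for
$i\ge2$. For large $\Lambda_o$ its left-hand side is non-negative. Inserting
\eqref{eq:plus} and \eqref{eq:minus}, and multiplying by
$\alpha\omega\le\delta\le1$, we find
\[
  (1-\alpha)(p-1)w_*^2\le\bg\delta .
\]
Hence $\delta\ge\delta_o$ for some $\delta_o>0$ that depends only on $\alpha$,
$w_*$ and the data. We restrict $\eps$ by $\eps\le(1-\alpha)\delta_o$, so that
$\omega=\delta-\eps\ge\alpha\delta$.

Next we use \eqref{eq:two} with plus signs only. After division by
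$\delta g^p$, the bounds \eqref{eq:plus} give
\[
  \kappa\le(N-1+\bg\vartheta)\frac{\delta}{\alpha\omega}+\bg\vartheta
  \le\frac{N-1}{\alpha_*^2}+\frac{\bg}{\Lambda_o}.
\]
This contradicts the choice of $\alpha_*$ if $\Lambda_o$ is large in terms of
the data. The claim of Step~1 follows, and Theorem~\ref{thm:lip} is proved.
\qed

\section{Proof of Proposition~\ref{prop:harnack}}

\subsection{Step 1: A good point on each time slice}
Let $r\in(0,1)$ be a number to be fixed in terms of the data. Put
$\tau:=r^p/(2\bg_1)$, with $\bg_1$ from Lemma~\ref{lem:upper}. Since
$u(0,0)=1$, that lemma gives $\max_{\overline B_r}u^m(\cdot,t)\ge\frac12$ for
$t\in[-\tau,0]$. Let $t_*\in(0,1]$ be the largest time such that
$w(0,\cdot)\le2$ on $[0,t_*]$. Recalling that $w^p=u^{-m}$, we have
\begin{equation}\label{eq:good}
  \min_{\overline B_r}w(\cdot,t)\le2\qquad
  \mbox{for all $t\in I:=[-\tau,t_*]$.}
\end{equation}
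Fix $t\in I$ and let $y$ be a minimum point in \eqref{eq:good}. By continuity,
$w\le3$ in some small backward cylinder with vertex $(y,t)$. So
Lemma~\ref{lem:lower} shows that $w(\cdot,t)$ is finite on
$\overline B_3(y)\supset\overline B_2$. Hence $w$ is finite and continuous on
the compact set $\overline B_2\times I$.

\subsection{Step 2: The lower bound for \texorpdfstring{$u$}{u}}
By Step~1 we can define the finite quantities
\[
  M(t):=\max_{\overline B_2}w(\cdot,t),\qquad
  H:=\max_{t\in I}\,(t+\tau)^{\frac1p}M(t).
\]
Let $H$ be attained at $t_1>-\tau$, and set $S:=\frac14(t_1+\tau)\le1$. Then
$M\le HS^{-1/p}$ on $[t_1-2S,t_1]$. For every $t\in[t_1-S,t_1]$,
Theorem~\ref{thm:lip} bounds the Lipschitz constant of $w(\cdot,t)$ in
$\overline B_1$ by $\bg(H+1)S^{-1/p}$. In view of \eqref{eq:good},
\[
  w\le2+\bg r(H+1)S^{-\frac1p}\qquad
  \mbox{in $\overline B_r\times[t_1-S,t_1]$.}
\]
We insert this in Lemma~\ref{lem:lower} with $y=0$ and obtain
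\[
  H=(4S)^{\frac1p}M(t_1)\le\bg_2r^{1-\beta}H+\bg r^{-\beta},
\]
where $\bg_2$ does not depend on $r$. Since $\beta<1$, we can now fix $r$ so
that $\bg_2r^{1-\beta}\le\frac12$. This also fixes $\tau$, and it gives
$H\le\bg$. Thus $M\le\bg$ on $[-\frac12\tau,t_*]$. Another application of
Theorem~\ref{thm:lip} yields a constant $\bg_3\ge1$ with
\begin{equation}\label{eq:lip-w}
  |w(x,t)-w(y,t)|\le\bg_3|x-y|\qquad
  \mbox{for $x,y\in\overline B_1$ and $t\in[-\tfrac14\tau,t_*]$.}
\end{equation}

\subsection{Step 3: Continuity in time}
Let $I_o\subset[-\frac14\tau,t_*]$ be the largest interval containing $0$ on
which $|w(0,\cdot)-1|\le\frac14$, and let $r_o:=1/(4\bg_3)$. By
\eqref{eq:lip-w}, we have $\frac12\le w\le\frac32$ in $B_{r_o}\times I_o$.
Therefore $|Du|+|Du^q|\le\bg$ there.

Let $x\in B_{r_o/2}$, $s,t\in I_o$ and $0<\rho\le\frac12r_o$. In
\eqref{eq:weak} we take a non-negative $\zeta\in C_0^\infty(B_\rho(x))$ with
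$\int\zeta\dx=1$ and $\int|D\zeta|\dx\le\bg/\rho$. This gives
\[
  |u^q(x,t)-u^q(x,s)|\le\bg\rho+\bg\frac{|t-s|}\rho .
\]
With $\rho=\frac14r_o\sqrt{|t-s|}$, the right-hand side becomes
$\bg\sqrt{|t-s|}$. So both assertions of the proposition hold in
$B_{r_o/2}\times I_o$.

In particular, $|w(0,t)-1|\le\bg\sqrt{|t|}$ on $I_o$. By the definitions of
$I_o$ and $t_*$, an endpoint $t$ of $I_o$ either belongs to
$\{-\frac14\tau,1\}$ or satisfies $|w(0,t)-1|=\frac14$. In both cases
$|t|\ge1/\bg$. Hence $B_{r_o/2}\times I_o$ contains a cylinder $\Q_c$ with $c$
depending only on the data.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Step 1: Freezing the coefficient}
We first let $u$ be as in Proposition~\ref{prop:harnack}, and show that $Du$ is
H\"older continuous in $\Q_{c/4}$. Steps~1 and~2 follow the freezing argument
of \cite[Chapter~10]{BDGLS}, including the choice of two radii related by a
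power. The argument is much shorter here because $Du$ is known to be bounded.

Write $F(\xi):=|\xi|^{p-2}\xi$. In $\Q_c$, the function $v:=u^q$ solves
\[
  \partial_tv=\Div\big(aF(Dv)\big),\qquad a:=\big(\tfrac1qu^{1-q}\big)^{p-1}.
\]
By Proposition~\ref{prop:harnack}, we have $\bg^{-1}\le a\le\bg$, and $v$ and
$a$ are $\bg$-Lipschitz with respect to $\dpar$. Let
$\bar z=(\bar x,\bar t)\in\Q_{c/2}$ and $0<R\le R_o$, where $R_o\le\frac12c$
will be chosen in terms of the data. In $\Q_1$ define
\[
  V(x,t):=\frac{v(\bar x+Rx,\bar t+R^2t)-v(\bar z)}R,\qquad
  A(x,t):=a(\bar x+Rx,\bar t+R^2t),
\]
and put $a_o:=a(\bar z)$. Then
\[
  \partial_tV=\Div\big(AF(DV)\big),\qquad|V|+|DV|\le\bg,\qquad
  |A-a_o|\le\bg R .
\]
Let $h$ be the weak solution to $\partial_th=a_o\Delta_ph$ in $\Q_1$ with $h=V$
on the parabolic boundary. By the weak maximum principle, $|h|\le\bg$. We test
the difference of the two equations with $V-h$, using Steklov averages, and
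discard the non-negative time term. With $W:=|DV-Dh|$, the result is
\[
  \iint_{\Q_1}\big(F(DV)-F(Dh)\big)\cdot(DV-Dh)\dx\dt
  \le\bg R\iint_{\Q_1}W\dx\dt .
\]
Since $|DV|\le\bg$, the integrand on the left is at least
\[
  \bg^{-1}\big(|DV|+|Dh|\big)^{p-2}W^2\ge\bg^{-1}\min\{W^2,W^p\}.
\]
For $\eps\in(0,1]$, this is at least $\bg^{-1}\eps^pW$ on $\{W\ge\eps\}$. Hence
\[
  \iint_{\Q_1}W\dx\dt\le\bg\eps+\bg_4R\,\eps^{-p}\iint_{\Q_1}W\dx\dt .
\]
For small $R_o$ we may take $\eps^p=2\bg_4R$, and we conclude that
\begin{equation}\label{eq:close}
  \iint_{\Q_1}|DV-Dh|\dx\dt\le\bg R^{\frac1p}.
\end{equation}

\subsection{Step 2: A Campanato type estimate}
Let $\theta:=R^{1/(p(N+3))}$, and decrease $R_o$ so that $\theta\le\frac12$.
Theorem~\ref{thm:caloric} and \eqref{eq:close} give, for some $\alpha\in(0,1)$
depending only on the data,
\[
  \fint_{\Q_\theta}|DV-Dh(0,0)|\dx\dt
  \le\bg\theta^{-N-2}R^{\frac1p}+\bg\theta^\alpha\le\bg\theta^\alpha .
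\]
We return to $v$ and set $\rho:=\theta R=\theta^{1+p(N+3)}$. Then
\[
  \inf_{\xi\in\R^N}\fint_{\bar z+\Q_\rho}|Dv-\xi|\dx\dt\le\bg\rho^{\alpha_o},
  \qquad\alpha_o:=\frac{\alpha}{1+p(N+3)}.
\]
This holds for every $\bar z\in\Q_{c/2}$ and every $\rho$ below a threshold
that depends only on the data. As $|Dv|\le\bg$, Campanato's characterization
shows that $Dv$ is $\alpha_o$-H\"older continuous in $\Q_{c/4}$ with respect to
$\dpar$, with constant $\bg$. Since $Du=\frac1qu^{1-q}Dv$,
Proposition~\ref{prop:harnack} now yields
\begin{equation}\label{eq:holder}
  |Du(z_1)|\le\bg,\qquad
  |Du(z_1)-Du(z_2)|\le\bg\,\dpar(z_1,z_2)^{\alpha_o}
\end{equation}
for all $z_1,z_2\in\Q_{c/4}$.

\subsection{Step 3: Scaling back}
Choose $\ell\ge1$, depending only on the data, such that
\[
  K_{1/\ell}(0)\times(-\ell^{-p},\ell^{-p})\subset\Q_{c/4},
\]
and put $\widetilde\bg:=6\ell$. Let $u$, $u_o$ and $\rho$ be as in
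Theorem~\ref{thm:main}. By \eqref{eq:scaling}, the function
\[
  \tilde u(x,t):=\frac1{u_o}\,
  u\big(x_o+\ell\rho x,\,t_o+u_o^{q+1-p}(\ell\rho)^pt\big)
\]
is a solution in $K_6(0)\times(-6^p,6^p)$ with $\tilde u(0,0)=1$. So
Proposition~\ref{prop:harnack} and \eqref{eq:holder} apply to $\tilde u$. In the
new variables, $Q_o$ is contained in $\Q_{c/4}$, and the parabolic distance of
two of its points is at most the bracket in \eqref{eq:main2}. Finally,
$Du=\frac{u_o}{\ell\rho}D\tilde u$ at corresponding points. This proves
\eqref{eq:main1}, \eqref{eq:main2} and \eqref{eq:main3}.
\qed

\end{document}
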